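# Ultraviolet renormalization of arbitrary spin–boson couplings up to the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum system is coupled linearly to a Bose field with dispersion ω, through an operator-valued form factor V(k). We prove that the ultraviolet cutoff can be removed whenever ‖V‖/ω is square integrable at high frequency. The counterterm acts on the system alone, and the convergence is in the norm resolvent sense, with a Lipschitz rate. No commutativity, normality, nilpotency or smallness of V is assumed. For finite-dimensional systems the condition is also necessary, we classify all counterterms, and we find the sharp range of validity of each finite order of perturbation theory. For polaron models a scalar counterterm suffices, up to and including the endpoint.

## 1. Introduction

### 1.1 The problem

Let $(X,dk)$ be a σ-finite measure space with $L^2(X)$ separable, and let $\omega:X\to(0,\infty)$ be measurable. Let $\mathcal F$ be the bosonic Fock space over $L^2(X)$, with number operator $N$ and field energy $H_f=d\Gamma(\omega)$.

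The system is a separable Hilbert space $\mathcal K$ with a self-adjoint operator $S$ that is bounded below. We identify $\mathcal K$ with the vacuum sector of $\mathcal K\otimes\mathcal F$ and write $P$ for the projection onto it. A *coupling* is a strongly measurable map $V:X\to B(\mathcal K)$. Put
$$H(V)=S+H_f+\Phi(V),\qquad \Phi(V)=\int\big(V(k)\otimes a_k^*+V(k)^*\otimes a_k\big)\,dk,$$
$$\|V\|_\alpha^2=\int\frac{\|V(k)\|^2}{\omega(k)^{\alpha}}\,dk,\qquad \|V\|_*^2=\int\frac{\|V(k)\|^2}{\omega(k)(1+\omega(k))}\,dk .$$

Call $V$ *regular* if $\|V\|_0+\|V\|_1<\infty$. Then $H(V)$ is self-adjoint and bounded below by the Kato–Rellich theorem, and
$$|\langle\psi,\Phi(V)\psi\rangle|\le 2\|V\|_1\|H_f^{1/2}\psi\|\,\|\psi\|,\qquad \|\Phi(V)\psi\|\le2\|V\|_0\|(N+1)^{1/2}\psi\|.\tag{1}$$

Suppose that $V_\Lambda=V1_{\{\omega\le\Lambda\}}$ is regular for every Λ. Call $V$ *renormalizable* if there are bounded self-adjoint operators $E_\Lambda$ on $\mathcal K$ such that, as $\Lambda\to\infty$, the operators $H(V_\Lambda)+E_\Lambda$ stay uniformly bounded below and converge in the strong resolvent sense to a self-adjoint operator. The problem is to decide which couplings are renormalizable.

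### 1.2 Previous results

For $\dim\mathcal K<\infty$, $H(V)$ is the generalized spin–boson model. No counterterm is needed if $\|V\|_1<\infty$ [3, 4]. The results that reach $\|V\|_*<\infty$ require algebraic structure.

* Dam and Møller [5] proved that this condition is necessary and sufficient for the standard model $V=v\sigma_x$.
* Lonigro [3] treated the rotating-wave model $V=v\sigma_-$. See also [6].
* Hinrichs, Lampart and Valentín Martín [7] treated normal couplings, 2-nilpotent couplings, and commuting sums of these. They proved necessity for normal couplings.
* Alvarez, Lill, Lonigro and Valentín Martín [8] treated $V=\sum_jf_jB_j$ with mutually commuting matrices $B_j$, for $\inf\omega>0$.

The last two papers use the second-order counterterm $\int_{\omega\le\Lambda}V^*V\omega^{-1}dk$. The general case is left open in [8]. The authors expect the iterative methods of [9, 10] to handle generic matrices when $\|V\|_\alpha<\infty$ for some $\alpha<2$. They add that these methods "will likely not cover the critical case" $\alpha=2$.

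For polaron models, Lampart [9] treated all subcritical power laws when the particle and field dispersions both grow like $|k|^\gamma$, with $\gamma\in\{1,2\}$. His hypotheses imply $\|V\|_\alpha<\infty$ for some $\alpha<2$, and he obtains strong resolvent convergence. Alvarez and Møller [10] obtained norm resolvent convergence with higher-order counterterms in a different model, and conjectured that it holds for the polaron as well.

### 1.3 New results

**Theorem 1 (arbitrary systems).** Let $\|V\|_*<\infty$. There are constants $r,s,C>0$ and a self-adjoint operator $H\ge1-s$ with the following property. For every regular $U$ with $\|U-V\|_*\le r$ there is a bounded self-adjoint operator $E_U$ on $\mathcal K$ such that $H(U)+E_U\ge1-s$ and
$$\big\|(H(U)+E_U+s)^{-1}-(H+s)^{-1}\big\|\le C\|U-V\|_* .$$
In particular $V$ is renormalizable. The interaction survives in the limit: $H$ determines $V$ almost everywhere.

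**Theorem 2 (spin–boson models).** Let $\dim\mathcal K<\infty$, and let every $V_\Lambda$ be regular.

**(a)** $V$ is renormalizable if and only if $\|V\|_*<\infty$.

**(b)** Let $\|V\|_*<\infty$ and let $E'_\Lambda$ be Hermitian matrices. Then $H(V_\Lambda)+E'_\Lambda$ has a self-adjoint strong resolvent limit if and only if $E'_\Lambda-E_{V_\Lambda}$ converges to a matrix $D$. In that case the limit is $H+D$, and the resolvents converge in norm.

**(c)** There are universal homogeneous polynomials $E^{(m)}(U)$ of degree $2m$ in $(U,U^*)$, with $E^{(1)}(U)=\int U^*U\omega^{-1}dk$, such that the following holds. If $n\ge2$ and $\|V1_{\{\omega>1\}}\|_{2-1/n}<\infty$, then for every sufficiently large fixed λ,
$$H(V_\Lambda)+\sum_{m=1}^{n-1}E^{(m)}(V_\Lambda-V_\lambda)$$
converges in the norm resolvent sense.

**(d)** The exponent in (c) is sharp. For each $n\ge2$ there is a coupling on $\mathbb C^{2n+1}$, with $\omega\ge1$ and $\|V\|_\alpha<\infty$ for all $\alpha>2-1/n$, such that no counterterms in the span of products of fewer than $2n$ matrices $V(k),V(k)^*$ give a self-adjoint strong resolvent limit.

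So the counterterm of [7, 8] works for all matrices up to $\alpha=3/2$ and can fail beyond. No fixed order of perturbation theory covers Theorem 1.

**Theorem 3 (polarons).** Let $X=\mathbb R^d$, $\mathcal K=L^2(\mathbb R^d)$, $S=\Theta(-i\nabla)$ and $V(k)=v(k)e^{-ik\cdot x}$. Let $\gamma\in\{1,2\}$. Assume that $\Theta\in C^\gamma$ has bounded derivatives of order γ, that $\Theta(p)\ge c|p|^\gamma$ with $c>0$, and that $\Theta$, $\omega$ and $|v|$ are even.

If $\|V\|_*<\infty$, the conclusion of Theorem 1 holds with *real numbers* $E_U$, for all $U$ of the same form as $V$.

Conversely, if $\omega(k)\ge c|k|^\gamma$ and $V$ is renormalizable with real numbers $E_\Lambda$, then $\|V\|_*<\infty$.

Theorem 3 covers the models of [9], with norm resolvent convergence. It also covers endpoint cases such as $\Theta=p^2$, $\omega=1+k^2$, $|v|^2=(1+|k|)^{4-d}\log^{-2}(2+|k|)$.

The necessity statements concern semibounded limits in Fock space. A change of Hilbert space allows more singular couplings [11]. So can recoil when ω grows more slowly than Θ, as in the Nelson model. We do not treat those situations.

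### 1.4 Method

The starting point is the singular Friedrichs–Lee Hamiltonian of Facchi, Ligabò and Lonigro [1]; see also [2]. There the vacuum element of the resolvent is written in terms of a *dressed* energy and a *once-subtracted self-energy*. The latter is continuous in the norm $\|(\omega-i)^{-1}v\|$. One holds the dressed energy fixed and lets the bare energy diverge as it must.

We do the same for the vacuum block of the full field theory. The self-energy now depends on the vacuum block itself, so the formula becomes a fixed-point equation, (6) below. In imaginary time this equation is a contraction, and its solution determines the counterterm to all orders at once.

The skeleton resummation goes back to Dyson [12]. The counting in §2 is a tree bound of the kind used in cluster expansions, for example in [13]. The inversion formula (5) is standard for parabolic Volterra equations [14]. Normal-ordered semigroups like (9) appear in [15], and the frequency splitting in §5 follows [7].

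## 2. Diagrams

A *chord* is a bounded open interval $I=(a,b)$. A *diagram* Γ is a finite set of chords, and $\partial\Gamma$ is its set of endpoints. Diagrams carry the measure $d\Gamma=\sum_{n\ge0}\frac1{n!}\prod_{j\le n}da_j\,db_j$. We ignore null sets on which two times coincide.

Let $T\subset\mathbb R$ be finite. Let $\Gamma_1$ consist of the chords of Γ that contain a point of $T$. Let $\Gamma_{j+1}$ consist of the chords not yet selected that contain a point of $\partial\Gamma_j$. Put $\Gamma^T=\bigcup_j\Gamma_j$, and call Γ *$T$-attached* if $\Gamma^T=\Gamma$.

Two chords *cross* if each contains exactly one endpoint of the other. A nonempty diagram is *connected* if its crossing graph is connected. Let $\mathcal C_t$ be the set of connected diagrams with first endpoint $0$ and last endpoint $t$. On $\mathcal C_t$, $d\Gamma$ means summation over pairings and Lebesgue integration over the other, ordered, endpoints.

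For $c:(0,\infty)\to[0,\infty)$ put $c[\Gamma]=\prod_{I\in\Gamma}c(|I|)$ and $\sigma_c(t)=\int_{\mathcal C_t}c[\Gamma]\,d\Gamma$.

**Lemma 4.** If $\eta=\int_0^\infty tc(t)\,dt\le1/6$, then
$$\int_{T\text{-attached}}c[\Gamma]\,d\Gamma\le e^{2\eta|T|},\qquad\int_0^\infty t\,\sigma_c(t)\,dt\le3\eta,\qquad\int_0^\infty\sigma_c\le2\int_0^\infty c .$$

*Proof.* Note that $e^{4\eta}<2$. Let $Z_h(T)$ be the first integral restricted to diagrams with $\Gamma_{h+1}=\emptyset$, so that $Z_0=1$. Assume that $Z_h(T)\le e^{2\eta|T|}$ for all $T$. The chords containing a given point have total weight η, and $\Gamma\setminus\Gamma_1$ is $\partial\Gamma_1$-attached. Hence
$$Z_{h+1}(T)\le\sum_{n\ge0}\frac{(\eta|T|)^n}{n!}e^{4\eta n}\le e^{2\eta|T|}.$$
Induction and monotone convergence give the first bound.

A connected diagram whose convex hull contains $0$ is $\{0\}$-attached. The translates of $\Gamma\in\mathcal C_t$ with this property have measure $t$. So $\int t\sigma_c\le e^{2\eta}-1\le3\eta$.

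Removing the first chord $(0,b)$ from a connected diagram leaves a $\{0,b\}$-attached diagram. So $\int\sigma_c\le e^{4\eta}\int c$. ∎

**Amplitudes.** In §§2–4 all couplings are regular, and operator integrals are strong integrals. Let $g:(0,\infty)\to B(\mathcal K)$ be strongly continuous and bounded on bounded sets.

Take a diagram Γ and, optionally, finitely many bounded operators *inserted* at further times. Give each chord $I$ a variable $k_I$. Put $V(k_I)$ at its left endpoint and $V(k_I)^*$ at its right endpoint. List all the operators as $O_1,\dots,O_\ell$, at times $t_1<\dots<t_\ell$, and define
$$\mathcal A[g](\Gamma)=\int O_\ell\,g(t_\ell-t_{\ell-1})\,O_{\ell-1}\cdots g(t_2-t_1)\,O_1\prod_{I\in\Gamma}e^{-|I|\omega(k_I)}dk_I .$$
If all the times lie in $(0,t)$, put $\mathcal A_t[g]=g(t-t_\ell)\,\mathcal A[g]\,g(t_1)$, read as $g(t)$ when $\ell=0$.

The *self-energy*, which has no insertions, and its norm are
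$$\Sigma[g,V](t)=\int_{\mathcal C_t}\mathcal A[g](\Gamma)\,d\Gamma,\qquad|\Sigma|=\int_0^\infty t\,\|\Sigma(t)\|\,dt .$$

Let $c_V(t)=\int\|V(k)\|^2e^{-t\omega(k)}dk$. Then $c_V\le\|V\|_0^2$, $\int c_V=\|V\|_1^2$ and $\int tc_V=\|V\|_2^2$. Suppose that
$$\|g\|_\infty\le M,\qquad M\ge1,\qquad\|V\|_2\le\varepsilon,\qquad81M^2\varepsilon^2\le1/6.\tag{2}$$
Take the norm of every factor and apply Lemma 4 with $c=M^2c_V$. This gives
$$|\Sigma[g,V]|\le3M^2\varepsilon^2,\qquad\int_0^\infty\|\Sigma[g,V](t)\|\,dt\le2M^2\|V\|_1^2.\tag{3}$$

**Difference rule.** If $\|A_i\|\le b_i$ and $\|A_i-A_i'\|\le\delta d_i$ with $0<\delta\le1$, expanding the product gives
$$\Big\|\prod A_i-\prod A_i'\Big\|\le\prod(b_i+\delta d_i)-\prod b_i\le\delta\prod(b_i+d_i).$$
Let $(g,V)$ and $(g',V')$ be distinct pairs satisfying (2), and put
$$\delta=\max\Big\{\frac{\|V-V'\|_2}{2\varepsilon},\ \frac{\|g-g'\|_\infty}{2M}\Big\}\le1 .$$
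Then $\|g\|_\infty+\delta^{-1}\|g-g'\|_\infty\le3M$. Also, the scalar function $\|V(k)\|+\delta^{-1}\|V(k)-V'(k)\|$ has $\|\cdot\|_2$-norm at most $3\varepsilon$.

So every bound obtained by taking the norm of each factor also bounds differences: *replace $(M,\varepsilon)$ by $(3M,3\varepsilon)$ and multiply by δ.* In particular,
$$|\Sigma[g,V]-\Sigma[g',V']|\le243M^2\varepsilon^2\delta.\tag{4}$$

## 3. The subtracted Dyson equation

From now on we assume $S\ge0$, as we may. Write $\hat g(z)=\int_0^\infty e^{-zt}g(t)\,dt$.

**Lemma 5.** Let $F$ be holomorphic on $\operatorname{Re}z>0$, with values in a Banach space. Assume that $\|F'(z)\|\le B|z|^{-2}$ and that $F(x)\to0$ as $x\to+\infty$. Then
$$g(t)=-\frac1{2\pi it}\int_{\operatorname{Re}z=x}e^{zt}F'(z)\,dz\qquad(t>0)\tag{5}$$
is continuous and independent of $x>0$. Moreover $\|g\|_\infty\le eB/2$ and $\hat g=F$.

*Proof.* Continuity follows by dominated convergence, and independence of $x$ by Cauchy's theorem. The choice $x=1/t$ gives
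$$\|g(t)\|\le\frac{eB}{2\pi t}\int_{\mathbb R}\frac{dy}{t^{-2}+y^2}=\frac{eB}2 .$$
By Fubini's theorem and Cauchy's formula, the Laplace transform of $tg(t)$ is $-F'$. So $\hat g'=F'$, and both $\hat g$ and $F$ vanish at $+\infty$. ∎

Given Σ with $|\Sigma|\le1/10$, define for $\operatorname{Re}z>0$
$$\Pi(z)=\int_0^\infty(1-e^{-zt})\,\Sigma(t)\,dt,\qquad F(z)=(S+z+\Pi(z))^{-1}.$$
We have $\|\Pi(z)\|\le|z|/10$, $\|\Pi'(z)\|\le1/10$ and $\|(S+z)^{-1}\|\le1/|z|$. Hence $F$ exists and $\|F(z)\|\le10/(9|z|)$. Since $F'=-F(1+\Pi')F$, we get $\|F'(z)\|\le1.36\,|z|^{-2}$. Lemma 5 gives a function $\mathcal I\Sigma$ with Laplace transform $F$ and $\|\mathcal I\Sigma\|_\infty\le2$.

Now let $|\Sigma|,|\Sigma'|\le1/20$. By (5), the function $\zeta\mapsto\mathcal I(\Sigma+\zeta(\Sigma'-\Sigma))(t)$ is holomorphic and bounded by $2$ within distance $(20|\Sigma-\Sigma'|)^{-1}$ of $[0,1]$. Cauchy's estimate gives
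$$\|\mathcal I\Sigma-\mathcal I\Sigma'\|_\infty\le40\,|\Sigma-\Sigma'| .$$

**Proposition 6.** If $\|V\|_2\le1/200$, there is a unique strongly continuous $g=g_V$ with $\|g\|_\infty\le2$ such that
$$\hat g(z)=\Big(S+z+\int_0^\infty(1-e^{-zt})\,\Sigma[g,V](t)\,dt\Big)^{-1}.\tag{6}$$
It satisfies $\|g_V-g_{V'}\|_\infty\le100\|V-V'\|_2$. Both $g_V(t)$ and
$$E(V):=\int_0^\infty\Sigma[g_V,V](t)\,dt$$
are bounded and self-adjoint.

*Proof.* Take $M=2$ and $\varepsilon=1/200$. By (3), the map $\mathcal T_Vg=\mathcal I\Sigma[g,V]$ sends the ball $\|g\|_\infty\le2$ into itself. By (4),
$$\|\mathcal T_Vg-\mathcal T_{V'}g'\|_\infty\le40\cdot972\,\varepsilon^2\delta\le\max\{100\|V-V'\|_2,\ \tfrac14\|g-g'\|_\infty\}.$$
This gives existence, uniqueness and the Lipschitz bound. By (3), $E(V)$ is bounded.

Suppose $g$ has self-adjoint values. The adjoint of an amplitude is then the amplitude of the reflected diagram, so $\Sigma[g,V]$ has self-adjoint values. Hence $F(z)^*=F(\bar z)$, and $\mathcal T_Vg$ has self-adjoint values. Iterating from $g=1$ finishes the proof. ∎

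With $E=E(V)$ and $\Sigma=\Sigma[g,V]$, equation (6) reads
$$\hat g(z)=\big(S+E+z-\hat\Sigma(z)\big)^{-1}.\tag{7}$$
In the terms of [1], $S$ is the dressed energy and $S+E$ is the bare one.

## 4. From the vacuum block to the semigroup

**Proposition 7.** Let $(g,V)$ satisfy (2), and let (7) hold for $z>0$ with a bounded self-adjoint $E$. Then $H(V)+E\ge0$. If $(g',V',E')$ is a second such triple, then
$$\sup_{t\ge0}\big\|e^{-t(H(V)+E)}-e^{-t(H(V')+E')}\big\|\le C\big(\|V-V'\|_2+\|g-g'\|_\infty\big),\tag{8}$$
where $C$ depends only on $M$ and ε.

*Proof.* Put $A=H(V)+E$ and $g_0(t)=e^{-t(S+E)}$.

Represent vectors as symmetric $\mathcal K$-valued functions of finite tuples $K=(k_1,\dots,k_m)$, with measure $dK=\sum_m\frac1{m!}dk_1\cdots dk_m$. Then $\|\psi\|^2=\int\|\psi(K)\|^2dK$ and $(a_k\psi)(K)=\psi(k,K)$. For a scalar function $f$ write $f[K]=\prod_if(k_i)$.

*Step 1: the bare expansion.* Expand $e^{-tA}$ in a Dyson series in $\Phi(V)$. By (1), the series converges on vectors with finitely many bosons. Normal order each term, using the commutation relations and $a_ke^{-\tau H_f}=e^{-\tau(H_f+\omega(k))}a_k$. Each contraction is a chord. For vectors $\phi,\psi$ with finitely many bosons we obtain
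$$\langle\phi,e^{-tA}\psi\rangle=\iiint e^{-t\omega}[J]\,\big\langle\phi(K,J),\,w_t(K,L)\,\psi(L,J)\big\rangle\,dK\,dL\,dJ.\tag{9}$$
For $K=(k_1,\dots,k_m)$ and $L=(l_1,\dots,l_n)$, the kernel is
$$w_t(K,L)=(-1)^{m+n}\int_{(0,t)^{m+n}}\prod_ie^{-(t-\tau_i)\omega(k_i)}\prod_je^{-\tau_j'\omega(l_j)}\;W\,d\tau\,d\tau',$$
$$W=\int_{\Gamma\text{ in }(0,t)}\mathcal A_t[g_0](\Gamma)\,d\Gamma .$$
In $W$, the operator $V(k_i)$ is inserted at $\tau_i$ and $V(l_j)^*$ at $\tau_j'$. The integral over Γ converges absolutely, because $c_V$ is bounded and $g_0$ is bounded on $(0,t)$. This justifies the rearrangements here and below.

*Step 2: the vacuum block is $g$.* Let $G(t)=Pe^{-tA}P$. This is $W$ without insertions.

In a nonempty diagram, take the connected component that contains the first endpoint, and let $(a,b)$ be its convex hull. Every other chord lies either between two consecutive endpoints of this component, or in $(b,t)$. The chords in each of these intervals are otherwise unrestricted, so integrating over them replaces $g_0$ by $G$. Therefore
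$$G=g_0+G*\Sigma[G,V]*g_0 .$$
By (7) and the resolvent identity, $\hat g=\hat g_0+\hat g\hat\Sigma\hat g_0$ for large $z$. So $g$ solves the same equation.

Fix $t_0$ and put $\Delta(t)=\sup_{\tau\le t}\|g(\tau)-G(\tau)\|$. The $n$-chord part of $\mathcal C_t$ has measure at most $(2n-1)!!\,t^{2n-2}/(2n-2)!$. The functions $c_V$, $g$ and $G$ are bounded on $(0,t_0]$. So on that interval both self-energies are bounded, and
$$\|\Sigma[g,V](t)-\Sigma[G,V](t)\|\le C'\Delta(t).$$
It follows that $\Delta(t)\le C''\int_0^t\Delta$. Gronwall's lemma gives $G=g$.

*Step 3: resummation.* Let $T$ be the set of insertion times in $W$. A chord of $\Gamma\setminus\Gamma^T$ contains no point of $T\cup\partial\Gamma^T$. So it lies in one of the gaps into which these points cut $(0,t)$. Conversely, adding chords inside the gaps does not change $\Gamma^T$. Integrating over those chords gives
$$W=\int_{\Gamma\text{ in }(0,t),\ T\text{-attached}}\mathcal A_t[g](\Gamma)\,d\Gamma .\tag{10}$$
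The counterterm no longer appears.

The amplitude in (10) has $2|\Gamma|+|T|+1$ factors $g$. Lemma 4 with $c=M^2c_V$ gives
$$\|W\|\le M(2M)^{m+n}\prod_i\|V(k_i)\|\prod_j\|V(l_j)\| .$$
Put $q=1-e^{-t\omega}$ and $h(k)=2M\|V(k)\|\,q(k)/\omega(k)$. Integrating over the insertion times, we get
$$\|w_t(K,L)\|\le M\,h[K]\,h[L],\qquad\beta:=\int\frac{h^2}q\,dk\le4M^2\varepsilon^2 .$$

*Step 4: the operator norm.* Since $q+e^{-t\omega}=1$, the binomial formula gives
$$\iint q[K]\,e^{-t\omega}[J]\,\|\phi(K,J)\|^2\,dK\,dJ=\|\phi\|^2 .$$
Also $\int(h^2/q)[L]\,dL=e^\beta$. The integrand of (9) is at most $M$ times the product of
$$\big(q[K]\,e^{-t\omega}[J]\,(h^2/q)[L]\big)^{1/2}\|\phi(K,J)\|$$
and the same expression with $K\leftrightarrow L$ and ψ in place of φ. The Cauchy–Schwarz inequality yields
$$\|e^{-tA}\|\le Me^{4M^2\varepsilon^2}\qquad\text{for all }t>0 .$$
Since $A$ is self-adjoint, this forces $A\ge0$.

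From (10) on, we only took norms of individual factors. The difference rule therefore bounds the left side of (8) by $3Me^{324M^2\varepsilon^2}\delta$. ∎

## 5. Proof of Theorem 1

Let $\varepsilon=1/200$. For any coupling $U$ write $U^<=U_\lambda$ and $U^>=U-U_\lambda$. Fix $\lambda\ge1$ so large that $\|V^>\|_2\le\varepsilon/2$. Note that
$$\|U^>\|_2^2\le2\|U\|_*^2,\qquad\|U^<\|_1^2\le(1+\lambda)\|U\|_*^2 .$$
Take $r=\varepsilon/4$. For regular $U$ with $\|U-V\|_*\le r$, set $E_U=E(U^>)$. Factor $\mathcal F=\mathcal F^>\otimes\mathcal F^<$ according to $\omega>\lambda$ and $\omega\le\lambda$.

**High frequencies.** On $\mathcal K\otimes\mathcal F^>$ let $A_U=S+H_f^>+\Phi(U^>)+E_U$. By Propositions 6 and 7, $A_U\ge0$ and
$$\sup_{t\ge0}\|e^{-tA_U}-e^{-tA_{U'}}\|\le C\|U-U'\|_* .$$
We have $\|V_\Lambda-V\|_*\to0$. So as $U\to V$, the semigroups converge in norm, uniformly in $t\ge0$. The limit is therefore a strongly continuous semigroup of self-adjoint contractions. Write it as $e^{-tA_V}$, with $A_V\ge0$ self-adjoint. Taking Laplace transforms,
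$$\|(A_U+z)^{-1}-(A_V+z)^{-1}\|\le Cz^{-1}\|U-V\|_*\qquad(z>0).\tag{11}$$

**Low frequencies.** Let $B=(H_f^<+s)^{1/2}$. For $U$ as above, and for $U=V$, consider the bounded operators
$$Y_U=B(A_U+B^2)^{-1}B,\qquad Z_U=B^{-1}\Phi(U^<)B^{-1}.$$
The operators $A_U$ and $B$ act on different tensor factors. The spectral theorem for $B$ and (11) give $\|Y_U\|\le1$ and $\|Y_U-Y_V\|\le C\|U-V\|_*$.

By (1), $\|Z_U\|\le2s^{-1/2}\|U^<\|_1$, and likewise for differences. Fix $s\ge2$ so large that $\|Z_U\|\le1/2$ for all these $U$. The form sum $A_U+H_f^<+\Phi(U^<)$ is then self-adjoint and at least $1-s$. Its resolvent at $-s$ is
$$B^{-1}Y_U(1+Z_UY_U)^{-1}B^{-1}.$$
For regular $U$ this form sum is $H(U)+E_U$. For $U=V$ we call it $H$. The estimate of Theorem 1 follows.

**The limit determines $V$.** We use the pull-through formula.

**Lemma 8.** Suppose that $H_\Lambda=H(V_\Lambda)+E_\Lambda\ge1-s$ converges to $H$ in the strong resolvent sense. Put $R(z)=(H+z)^{-1}$. Let $u\in\mathcal K$ and $\psi=R(s)u$. Then for almost every $k$,
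$$\psi(k,\cdot)=-R(s+\omega(k))\,V(k)\,\psi.\tag{12}$$

*Proof.* Commuting $a_k$ through the Dyson series and using $a_ku=0$ gives
$$a_ke^{-tH_\Lambda}u=-\int_0^te^{-(t-\tau)(H_\Lambda+\omega(k))}\,V_\Lambda(k)\,e^{-\tau H_\Lambda}u\,d\tau .$$
Its Laplace transform is (12) for $H_\Lambda$ and $V_\Lambda$. As $\Lambda\to\infty$, the right side converges for every $k$. Each Fock component of the left side converges in $L^2(dk)$, hence almost everywhere along a diagonal subsequence. ∎

By (12), $V(k)P\psi=-P(H+s+\omega(k))\psi(k,\cdot)$. The operator $PR(s)P$ is positive and injective on $\mathcal K$, so the vectors $P\psi$ are dense in $\mathcal K$. Letting $u$ run through a countable dense set shows that $H$ determines $V$ almost everywhere. ∎

## 6. Proof of Theorem 2

### (a) Necessity

Sufficiency is Theorem 1. Suppose that $V$ is renormalizable, and use the notation of Lemma 8. Now $PR(s)P$ is invertible on $\mathcal K$. So there are vectors $\psi_j=R(s)u_j$ such that the $e_j=P\psi_j$ form an orthonormal basis of $\mathcal K$.

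Since $P$ has finite rank, $\|P(\omega R(s+\omega)-1)\|\to0$ as $\omega\to\infty$. Apply $P$ to (12). The one-boson components satisfy
$$\|\omega(k)\psi_j(k)+V(k)e_j\|\le o(1)\,\|V(k)\|\qquad(\omega(k)\to\infty).$$
As $\|V(k)\|\le\sum_j\|V(k)e_j\|$, we get $\|V(k)\|/\omega(k)\le2\sum_j\|\psi_j(k)\|$ for almost every $k$ with $\omega(k)$ large. The right side is square integrable. Since every $V_\Lambda$ is regular, $\|V\|_*<\infty$.

### (b) Classification

Put $H_\Lambda=H(V_\Lambda)+E_{V_\Lambda}$ and $D_\Lambda=E'_\Lambda-E_{V_\Lambda}$. If $D_\Lambda\to D$, then $H_\Lambda+D_\Lambda\to H+D$ in the norm resolvent sense, by the resolvent identity.

Conversely, let $H_\Lambda+D_\Lambda\to H'$ in the strong resolvent sense. Suppose that $\|D_\Lambda\|\to\infty$ along a sequence. Put $\tau_\Lambda=1/\|D_\Lambda\|$ and pass to a subsequence with $\tau_\Lambda D_\Lambda\to D_0\neq0$.

Strong resolvent convergence implies locally uniform strong convergence of the unitary groups. Hence both $\tau_\Lambda H_\Lambda$ and $\tau_\Lambda(H_\Lambda+D_\Lambda)$ tend to $0$ in the strong resolvent sense. But the first of these limits implies $\tau_\Lambda(H_\Lambda+D_\Lambda)\to D_0$, a contradiction.

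So $D_\Lambda$ stays bounded. Every limit point $D$ satisfies $H'=H+D$, so there is only one.

### (c) Finite order

Since $S$ is bounded, it does not affect convergence. We take $S=0$ here and in (d).

Put $\kappa(t)=\int_t^\infty\Sigma(\tau)\,d\tau$. Then $\Pi(z)=z\hat\kappa(z)$, so (6) is equivalent to
$$g=1-\kappa*g.\tag{13}$$

We solve (13) for sequences $(g^{(m)})_{m\ge0}$, with a regular coupling $U$ supported in $\{\omega\ge1\}$. Define $\Sigma^{(m)}$ as the sum of those terms of $\Sigma[\sum_ig^{(i)},U]$ in which the number of chords plus the indices of all factors $g^{(i)}$ equals $m$. Define $\kappa^{(m)}$ accordingly. The graded equation is the recursion
$$g^{(0)}=1,\qquad g^{(m)}=-\sum_{i=1}^m\kappa^{(i)}*g^{(m-i)} .$$
Set $E^{(m)}(U)=\int_0^\infty\Sigma^{(m)}$. It is homogeneous of degree $2m$, and $E^{(1)}$ is as stated.

Let $\alpha=2-1/n$ and $\mu_m(t)=\min(1,t)^{\min(m/n,1)}$. Both $\mu_m(t)$ and $t/\mu_m(t)$ are nondecreasing, and $\mu_i\mu_j\le\mu_{i+j}$. Define
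$$\|g\|_\mu=\sum_m\sup_t\frac{\|g^{(m)}(t)\|}{\mu_m(t)},\qquad|\Sigma|_\mu=\sum_m\int_0^\infty\frac{t\,\|\Sigma^{(m)}(t)\|}{\mu_m(t)}\,dt .$$
The function $\tilde c=c_U/\mu_1$ satisfies
$$\int t\,\tilde c\le\int(t+t^{1-1/n})\,c_U\le2\|U\|_\alpha^2 .$$

Write $c_U=\mu_1\tilde c$ for each chord. In a diagram in $\mathcal C_t$, all chords and gaps have length at most $t$. So in each term of $\Sigma^{(m)}(t)$, the weights μ of the chords and gaps multiply to at most $\mu_m(t)$. For $\|g\|_\mu\le2$ and small $\|U\|_\alpha$, Lemma 4 with $c=4\tilde c$ now gives
$$|\Sigma|_\mu\le24\|U\|_\alpha^2 .$$

Next, $\min(t,\tau)\le\mu_i(t)\,\tau/\mu_i(\tau)$, and therefore
$$\int_0^t\|\kappa^{(i)}\|\le\int_0^\infty\min(t,\tau)\|\Sigma^{(i)}(\tau)\|\,d\tau\le\mu_i(t)\int_0^\infty\frac{\tau\|\Sigma^{(i)}(\tau)\|}{\mu_i(\tau)}\,d\tau .$$
Hence $\|\kappa*g\|_\mu\le|\Sigma|_\mu\|g\|_\mu$.

By these bounds and the difference rule, the right side of (13) is a contraction of the ball $\|g\|_\mu\le2$ when $\|U\|_\alpha$ is small. Moreover the resulting Σ is Lipschitz from $\|\cdot\|_\alpha$ to $|\cdot|_\mu$.

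The sum $\sum_mg^{(m)}$ solves (6) and has norm at most $2$, so it equals $g_U$. Thus $E(\theta U)=\sum_m\theta^{2m}E^{(m)}(U)$ for $0\le\theta\le1$. In particular every $E^{(m)}(U)$ is Hermitian.

For $m\ge n$ we have $t/\mu_m(t)\ge1$. So $E(U)-\sum_{m<n}E^{(m)}(U)$ is Lipschitz with respect to $\|\cdot\|_\alpha$. For $U=V_\Lambda-V_\lambda$ with λ large, it therefore converges as $\Lambda\to\infty$. Apply (b).

### (d) Sharpness

Let $e_0,\dots,e_{2n}$ be the standard basis of $\mathbb C^{2n+1}$, and let $X=\{1,\dots,n\}\times[1,\infty)$ with Lebesgue measure on each copy. Set
$$\omega(j,k)=k,\qquad V(j,k)=k^{(1-1/n)/2}B_j,\qquad B_j=|e_j\rangle\langle e_{j-1}|+|e_{n+j-1}\rangle\langle e_{n+j}| .$$
Then $\|V\|_\alpha<\infty$ exactly when $\alpha>2-1/n$.

The matrices $B_j$ and $B_j^*$ are tridiagonal. So a product of fewer than $2n$ of them has vanishing $(2n,0)$ entry. By (b), it suffices to show that $\langle e_{2n},E(U)e_0\rangle\to\infty$ for $U=V_\Lambda-V_\lambda$.

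Let $Q_j$ be the projection onto $\operatorname{span}\{e_j,\dots,e_{n+j-1}\}$. Then $[Q_i,B_j]=\delta_{ij}B_j$. Conjugation by $e^{i\theta Q_j}$ multiplies $B_j$ by a phase, which cancels in each chord. By uniqueness in Proposition 6, $g_U(t)$ commutes with all $Q_j$.

The joint eigenvalues of $(Q_1,\dots,Q_n)$ on $e_1,\dots,e_{2n-1}$ are distinct and nonzero. On $e_0$ and $e_{2n}$ they vanish. By (13) and (3), $\|g_U-1\|_\infty\le1/2$. So $g_U(t)$ multiplies each $e_a$ with $0<a<2n$ by a real number that is at least $1/2$.

Apply the factors of a connected amplitude successively to $e_0$. In each gap, the eigenvalue of $Q_j$ is the number of chords of type $j$ covering that gap, and at least one chord covers it. So $g_U$ only acts on multiples of vectors $e_a$ with $0<a<2n$. Hence every contribution to $\langle e_{2n},E(U)e_0\rangle$ is nonnegative.

Keep only the diagram with chords $(t_j,t_{n+j})$ of type $j$, for $j=1,\dots,n$. It is connected, and $B_n^*\cdots B_1^*B_n\cdots B_1e_0=e_{2n}$. Integration over each of its $2n-1$ gaps gives at least $\frac12(k_1+\dots+k_n)^{-1}$. Therefore
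$$\langle e_{2n},E(U)e_0\rangle\ge2^{1-2n}\int_{(\lambda,\Lambda]^n}\frac{\prod_jk_j^{1-1/n}}{(k_1+\dots+k_n)^{2n-1}}\,dk .$$
The integrand is positive and homogeneous of degree $-n$, so the integral diverges as $\Lambda\to\infty$. ∎

## 7. Proof of Theorem 3

### Sufficiency

We replace Proposition 6 by a version that subtracts at the single point $z=0$, $p=0$.

Let $g(t)$ be multiplication by $g(t,p)$ in momentum space. We take $g$ even in $p$, and jointly continuous together with its $p$-derivatives up to order γ. Put
$$\|g\|_\sharp=\max_{0\le j\le\gamma}\sup_{t,p}t^{-j/\gamma}|\nabla_p^jg|,\qquad|\Sigma|_\sharp=\int_0^\infty t\max_{0\le j\le\gamma}\sup_pt^{-j/\gamma}|\nabla_p^j\Sigma(t,p)|\,dt .$$

The amplitude of an $n$-chord diagram in $\mathcal C_t$ is multiplication by the even function
$$\int\prod_{i=1}^{2n-1}g(\Delta_i,p-p_i)\prod_I|v(k_I)|^2e^{-|I|\omega(k_I)}dk_I .$$
Here $\Delta_i$ is the length of the $i$-th gap, and $p_i$ is the sum of the $k_I$ over the chords covering it.

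Let $\|g\|_\sharp\le M$ with $M\ge1$. By Leibniz' rule, for $j\le\gamma$ the $j$-th derivative of the first product is at most
$$M^{2n-1}\Big(\sum_i\Delta_i^{1/\gamma}\Big)^j\le(2M)^{2n}t^{j/\gamma}.$$
Apply Lemma 4, and apply the difference rule to each Leibniz term. For $\|V\|_2,\|V'\|_2\le\varepsilon$ with $M\varepsilon$ small, this gives
$$|\Sigma[g,V]|_\sharp\le12M^2\varepsilon^2,\qquad|\Sigma[g,V]-\Sigma[g',V']|_\sharp\le972M^2\varepsilon^2\delta,\tag{14}$$
where δ is now defined with $\|\cdot\|_\sharp$.

Given Σ even in $p$, with $\rho=|\Sigma|_\sharp$, define
$$\Pi(z,p)=\int_0^\infty\big(\Sigma(t,0)-e^{-zt}\Sigma(t,p)\big)\,dt,\qquad F(z,p)=\frac1{\Theta(p)+z+\Pi(z,p)} .$$
We have $\int\sup_p|\nabla_p^\gamma\Sigma|\,dt\le\rho$. For $\gamma=2$, evenness also gives $\nabla_p\Sigma(t,0)=0$. Hence, for $\operatorname{Re}z>0$ and $1\le j\le\gamma$,
$$|\Pi|\le\rho(|z|+|p|^\gamma),\qquad|\partial_z\Pi|\le\rho,\qquad|\nabla_p^j\Pi|\le\rho|p|^{\gamma-j}.$$
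In the same way $|\nabla^j\Theta|\le C|p|^{\gamma-j}$. Moreover $|\Theta+z|\ge2\rho_0(|z|+|p|^\gamma)$ with $\rho_0=\min(1,c)/4$. So for $\rho\le\rho_0$ and $1\le j\le\gamma$,
$$|F|\le\frac C{|z|+|p|^\gamma},\qquad|\partial_zF|\le\frac C{|z|^2},\qquad|\nabla_p^jF|\le\frac C{|z|^{1+j/\gamma}},$$
with constants depending only on Θ.

Define $\mathcal I\Sigma$ by (5). It is bounded by Lemma 5. Integration by parts gives
$$\mathcal I\Sigma(t,p)-\mathcal I\Sigma(t,0)=\frac1{2\pi i}\int_{\operatorname{Re}z=1/t}e^{zt}\big(F(z,p)-F(z,0)\big)\,dz .$$
We may differentiate under the integral, and get $|\nabla_p^j\mathcal I\Sigma|\le Ct^{j/\gamma}$.

Thus $\|\mathcal I\Sigma\|_\sharp\le M$ whenever $|\Sigma|_\sharp\le\rho_0$, with $M\ge1$ depending only on Θ. As in §3, Cauchy's estimate shows that $\mathcal I$ is Lipschitz on $\{|\Sigma|_\sharp\le\rho_0/2\}$, with constant $2M/\rho_0$.

Fix this $M$, and then take ε small. By (14), $g\mapsto\mathcal I\Sigma[g,V]$ is a contraction of the ball $\|g\|_\sharp\le M$. It preserves real functions. Its fixed point is therefore real, and it is Lipschitz in $V$ with respect to $\|\cdot\|_2$. The fixed point satisfies (7) with the real number
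$$E=\int_0^\infty\Sigma(t,0)\,dt .$$
Proposition 7 and §5 now apply unchanged, with these values of $M$ and ε.

### Necessity

Use the notation of Lemma 8. After a change of phase in the one-boson space, we may assume that $v\le0$. In the momentum representation, $e^{-ik\cdot x}$ and every term of the Dyson series preserve pointwise positivity. Hence so does $R(z)$ for $z\ge s$.

Take a nonzero $u\ge0$ in $\mathcal K$, and put $\psi=R(s)u$ and $u_1=P\psi$. Then $\psi\ge u_1\ge0$ and $u_1\ne0$. Pairing (12) with $e^{-ik\cdot x}u_1$ gives
$$\|u_1\|\,\|\psi(k)\|\ge|v(k)|\,\big\langle u_1,\,e^{ik\cdot x}R(s+\omega(k))e^{-ik\cdot x}u_1\big\rangle .$$

The derivative bound gives $\frac12(\Theta(p+k)+\Theta(p-k))\le\Theta(p)+C|k|^\gamma$. Consequently
$$\tfrac12\sum_\pm e^{\pm ik\cdot x}H_\Lambda e^{\mp ik\cdot x}\le H_\Lambda+C|k|^\gamma$$
on the common form domain. For positive invertible $A$ we have $\langle u,A^{-1}u\rangle=\sup_\phi\,(2\operatorname{Re}\langle u,\phi\rangle-\langle\phi,A\phi\rangle)$. Using this formula and letting $\Lambda\to\infty$, we obtain
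$$\tfrac12\sum_\pm e^{\pm ik\cdot x}R(z)e^{\mp ik\cdot x}\ge R(z+C|k|^\gamma).$$

Finally use $|k|^\gamma\le\omega(k)/c$ and the evenness of ω and $|v|$. For almost every $k$ with $\omega(k)$ large,
$$\|u_1\|\big(\|\psi(k)\|+\|\psi(-k)\|\big)\ge2|v(k)|\,\big\langle u_1,R(s+C'\omega(k))u_1\big\rangle\ge\frac{\|u_1\|^2\,|v(k)|}{C'\omega(k)} .$$
The left side is square integrable. Since every $V_\Lambda$ is regular, $\|V\|_*<\infty$. ∎
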